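\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Div}{Div}
\newcommand{\sDiff}{\underline{\mathrm{Diff}}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[The Lengths of Indecomposable Modules]{Constructible Subcategories and the Lengths of Indecomposable Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
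\subjclass[2020]{16G60, 03C60, 16S32}
\keywords{Brauer-Thrall conjectures, constructible subcategories, differential operators, ultraproducts}

\begin{abstract}
We show that if a constructible subcategory of the module category of a finitely generated algebra contains infinitely many indecomposable modules of dimension $n$, then it contains infinitely many of dimension $in$ for every $i>0$. The ground field is arbitrary and may be replaced by a commutative artinian ring. This strengthens both Schlegel's variant of the first Brauer-Thrall conjecture and Smal\o's inductive step for the second one. The result is optimal: there is no other restriction on the number of indecomposable modules in each dimension. The proof uses ultraproducts and differential operators between families of modules.
\end{abstract}
\maketitle

\section*{Introduction}

The Brauer-Thrall conjectures ask how the indecomposable modules over an algebra are distributed among the dimensions \cite{Jans}. For a finite dimensional algebra of infinite representation type, Roiter showed that these dimensions are unbounded \cite{Roiter}. Smal\o{} proved the inductive step of the second conjecture: an infinite family of indecomposable modules in one dimension forces such families in infinitely many dimensions \cite{Smalo}. Recently, Schlegel carried Roiter's theorem over to constructible subcategories for finitely generated algebras over a field \cite[Theorem A]{Sch}. He obtained the inductive step when the field is uncountable, and left the countable case open \cite[Corollary 3.13, Remark 3.14]{Sch}. None of these results names the dimensions in which the new modules lie. Our main result does, and it needs no assumption on the field. Modules are counted up to isomorphism, and length means length over $k$, which is the dimension if $k$ is a field.

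\medskip
\noindent\textbf{Theorem A} (Theorem \ref{main}) \textit{Let $k$ be a commutative artinian ring, $A$ a finitely generated $k$-algebra and $\X\subseteq\Mod A$ a constructible subcategory. If $\X$ contains infinitely many indecomposable modules of length $n$, then $\X$ contains infinitely many indecomposable modules of length $in$ for every $i>0$.}
\medskip

Following \cite{Sch}, a subcategory is \emph{constructible} if it is the class of all modules on which one finitely presented functor $\Mod A\to\Ab$ vanishes. Besides $\Mod A$ itself this covers, for $A$ finite dimensional, perpendicular categories of finite dimensional modules, modules of projective dimension at most a given number and functorially finite torsion classes \cite[Example 2.6]{Sch}. Theorem A contains Schlegel's Theorem A, because infinitely many modules of bounded length include infinitely many of one length. The proof also keeps track of composition factors, so the statement holds for dimension vectors as well. We give versions for endolength over finite fields and for finite modules over finitely generated rings in Corollary \ref{finite} and Proposition \ref{dedekind}.

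To our knowledge, Theorem A is new even if $\X=\Mod A$ and $A$ is finite dimensional over $\mathbb{C}$. For path algebras over an algebraically closed field it follows from Kac's theorem, since multiples of imaginary roots are imaginary roots \cite{Kac}. For a finite dimensional algebra of infinite type over such a field, Bongartz constructed a representation embedding of the finite dimensional $k[x]$-modules, which gives infinite families in all multiples of \emph{some} dimension \cite{Bongartz}. Embeddings over perfect fields are constructed in \cite{BPS}, and Enomoto extended those of Bongartz to large modules \cite{Enomoto}. The inductive step for functorially finite resolving subcategories is treated in \cite{Krebs}.

The approach of \cite{Sch} is to find a curve of modules inside $\X$ and to restrict the family to infinitesimal neighbourhoods of its points. The resulting modules have the expected dimensions, but they may decompose. For example, the family of $k[x]$-modules $k[x]/(x-\lambda)^2$ yields $k[x,\lambda]/((x-\lambda)^2,\lambda^i)$, which is decomposable for all $i>1$. We keep the idea from \cite{Sch} that membership in $\X$ is decided at the generic point of a family, and construct the modules differently. The proof of Theorem A has four steps, which we describe for a field $k$.
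\begin{itemize}
\item \textbf{The generic member of a family.} The ultraproduct of the given modules descends to an indecomposable $K\otimes_kA$-module $X$, where $K$ is a function field. For a suitable coordinate $t\in K$, the module $X$ is not constant in the direction of $t$.
\item \textbf{Differential operators.} We consider $A$-linear maps that are differential operators in $t$, modulo the ideal of those that can be integrated arbitrarily often. In this category the endomorphism ring of $X$, and so that of $X^i$, has no non-trivial central idempotents.
\item \textbf{Changing the action of $K$.} Consequently, the two parts of a decomposition of $X^i$ are linked by a differential operator. It defines a non-split extension between them, in which the action of $K$ has changed and the action of $A$ has not. Repeating this makes $X^i$ indecomposable over $K\otimes_kA$ without leaving $\X$.
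\item \textbf{Specialisation.} By \L o\'s's theorem we obtain infinitely many indecomposable modules of dimension exactly $in$ in $\X$.
\end{itemize}

Let $c_\X(n)\in\{0,1,2,\dots,\infty\}$ be the number of indecomposable modules of length $n$ in $\X$. It turns out that Theorem A is the only constraint on this function.

\medskip
\noindent\textbf{Theorem B} (Theorem \ref{converse}) \textit{Let $k$ be an infinite field. A function $c\colon\{1,2,\dots\}\to\{0,1,2,\dots,\infty\}$ equals $c_\X$ for a constructible subcategory $\X$ over some finitely generated $k$-algebra if and only if $c(n)=\infty$ implies $c(in)=\infty$ for all $i>0$.}
\medskip

In particular, a first infinite family need not exist, as is already seen in \cite[Example 4.1]{Sch}. Schlegel proved that it does exist if $k$ is infinite and perfect, $A$ is finite dimensional and the Krull-Gabriel dimension over the algebraic closure $\bar k$ is defined \cite[Theorem B]{Sch}. Our methods remove the assumption that $k$ is perfect.

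\medskip
\noindent\textbf{Theorem C} (Theorem \ref{kg}) \textit{Let $k$ be an infinite field and $A$ a finite dimensional $k$-algebra such that $\bar k\otimes_kA$ has Krull-Gabriel dimension. If a constructible subcategory $\X\subseteq\Mod A$ contains infinitely many finite dimensional indecomposable modules, then there is $n>0$ with $c_\X(in)=\infty$ for all $i>0$.}
\medskip

We do not settle the classical second Brauer-Thrall conjecture over imperfect fields, which asks for a first infinite family in $\Mod A$ without the assumption on the Krull-Gabriel dimension.

\section{Preliminaries}

Unless stated otherwise, $k$ is a commutative artinian ring, $A$ is a finitely generated $k$-algebra and $\X\subseteq\Mod A$ is a constructible subcategory.

\subsection{Constructible subcategories}\label{constr}
A functor $F\colon\Mod A\to\Ab$ is \emph{finitely presented} if it is the cokernel of $\Hom_A(f,-)$ for a morphism $f$ between finitely presented modules. Such a functor commutes with products and filtered colimits. In particular, $\X$ is closed under arbitrary direct sums and under direct summands. Given a ring homomorphism $A\to A'$, we say that an $A'$-module \emph{lies in} $\X$ if its restriction to $A$ does. These modules form a constructible subcategory of $\Mod A'$, defined by $A'\otimes_Af$.

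\subsection{Modules of finite length}
For a commutative $k$-algebra $K$ put $A_K=K\otimes_kA$. If $K$ is artinian, let $\ell_K$ denote length over $K$, and let $\fin A_K$ be the category of $A_K$-modules $Y$ with $\ell_K(Y)<\infty$. Its Hom-groups have finite length over $K$. Thus, the endomorphism ring of an indecomposable object is local with nilpotent radical.

Let $\leq$ be the smallest preorder on the isomorphism classes in $\fin A_K$ such that $Y\leq U\oplus V$ for every exact sequence $0\to U\to Y\to V\to0$. If $Y\leq Z$, then $Y$ and $Z$ have the same composition factors. The following is well known from the study of degenerations of modules.

\begin{lem}\label{drop}
If an exact sequence $0\to U\to Y\to V\to0$ in $\fin A_K$ does not split, then $\ell_K\End(Y)<\ell_K\End(U\oplus V)$.
\end{lem}
\begin{proof}
Write $[-,-]$ for the length of a Hom-group. Left exactness gives $[Y,Y]\leq[U,Y]+[V,Y]$ and $[U,Y]\leq[U,U]+[U,V]$. Moreover, $[V,Y]<[V,U]+[V,V]$, because $1_V$ does not lift to $Y$.
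\end{proof}

\subsection{Ultraproducts}\label{ultra}
From here through Proposition \ref{key} we assume that $k$ is local, with maximal ideal $\m$ and infinite residue field $\kappa$. For a $k$-algebra $K$ we write $\kappa_K=K/\m K$. Fix a non-principal ultrafilter on $\mathbb{N}$. The phrase \emph{almost all} refers to this ultrafilter. For background on ultraproducts in representation theory, see \cite{JL}.

Let $\Omega$ be the ultrapower of $k$. Taking ultrapowers is an exact functor that agrees with $\Omega\otimes_k-$ on finitely generated $k$-modules. Hence, $\Omega$ is a flat local artinian $k$-algebra with maximal ideal $\m\Omega$, and $\kappa_\Omega$ is the ultrapower of $\kappa$.

The extension $\kappa_\Omega/\kappa$ is separable, since for every finite extension $\kappa'/\kappa$ the ring $\kappa'\otimes_\kappa\kappa_\Omega$ is the ultrapower of $\kappa'$ and so a field. It also has infinite transcendence degree. Indeed, choose a countably infinite subfield $\kappa_0\subseteq\kappa$ and enumerate the non-zero polynomials in $e$ variables over $\kappa_0$. Take a sequence in $\kappa_0^e$ whose $j$-th term is not a zero of any of the first $j$ polynomials. It defines $e$ elements of $\kappa_\Omega$, and expanding coefficients in a basis of $\kappa$ over $\kappa_0$ shows that they are algebraically independent over $\kappa$.

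\begin{lem}\label{los}
Let $(Y_j)$ and $(Z_j)$ be sequences of modules of bounded length in $\fin A$, with ultraproducts $Y^*$ and $Z^*$.
\begin{itemize}
\item[\rm(1)] We have $Y^*\in\fin A_\Omega$ and $\ell_\Omega(Y^*)=\ell_k(Y_j)$ for almost all $j$. Every object of $\fin A_\Omega$ arises in this way.
\item[\rm(2)] The group $\Hom_{A_\Omega}(Y^*,Z^*)$ is the ultraproduct of the groups $\Hom_A(Y_j,Z_j)$. In particular, $Y^*$ is indecomposable if and only if almost all $Y_j$ are. If $Y^*\cong Z^*$ or $Y^*\leq Z^*$, then the same holds for $Y_j$ and $Z_j$ for almost all $j$.
\item[\rm(3)] The module $Y^*$ lies in $\X$ if and only if almost all $Y_j$ do.
\end{itemize}
\end{lem}
\begin{proof}
The length is computed by taking the ultraproduct of composition series over $k$. Write $A=k\langle x_1,\dots,x_m\rangle/J$. A $k\langle x_1,\dots,x_m\rangle$-module of finite length is described by a presentation matrix over $k$ and square matrices lifting the actions of $x_1,\dots,x_m$. Their sizes are bounded in terms of the length, and the same description applies over $\Omega$. It is a first order condition for matrices of a given size to define a module or a homomorphism. So \L o\'s's theorem gives the description of the Hom-groups. It also shows that every object of $\fin A_\Omega$ is an ultraproduct of $k\langle x_1,\dots,x_m\rangle$-modules $Y_j$ that are generated over $k$ by a fixed number $N$ of elements.

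We need that $JY_j=0$ for almost all $j$. Let $C$ be the polynomial ring over $k$ in the entries of $m$ generic $N\times N$ matrices, and let $x_1,\dots,x_m$ act on $C^N$ through these matrices. As $C$ is noetherian, $JC^N=\sum_{a\in J_0}aC^N$ for a finite set $J_0\subseteq J$. Specialising gives $JY_j=\sum_{a\in J_0}aY_j$, which vanishes for almost all $j$. This proves (1). The rest of (2) follows, because $Y^*\leq Z^*$ is witnessed by finitely many exact sequences and isomorphisms. Finally, a finitely presented functor commutes with products and filtered colimits, hence with ultraproducts. This gives (3).
\end{proof}

\section{Function Rings}

In positive characteristic the ring $\Omega$ may have no non-zero $k$-derivations. We therefore work with smaller subrings. For a local artinian ring $K$, let $K(T_1,\dots,T_d)$ be the localisation of $K[T_1,\dots,T_d]$ at its unique minimal prime ideal.

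A \emph{function ring} is a $k$-subalgebra $K\subseteq\Omega$ together with \emph{coordinates} $t_1,\dots,t_d\in K$, such that the residue classes of the coordinates are algebraically independent over $\kappa$ and $K$ is finite \'etale over $k(T_1,\dots,T_d)$ via $T_a\mapsto t_a$. Such a ring is local artinian with maximal ideal $\m K$, flat over $k$, and a localisation of a finitely generated $k$-algebra. If $k$ is a field, this is just a finitely generated extension of $k$ inside $\Omega$ with a separating transcendence basis. A function ring $K'$ \emph{extends} $K$ if $K\subseteq K'$ and the coordinates of $K$ are among those of $K'$.

Let $K'$ extend $K$, or let $K'=\Omega$. Both rings are flat over $k$, the ideal $\m$ is nilpotent and $\kappa_K$ is a field. By the local criterion for flatness \cite[\S22]{Mat}, the $K$-module $K'$ is flat, hence free. Thus, the functor
\[
\fin A_K\longrightarrow\fin A_{K'},\qquad Y\mapsto Y_{K'}=K'\otimes_KY
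\]
is exact, preserves lengths and satisfies $\Hom(Y_{K'},Z_{K'})=K'\otimes_K\Hom(Y,Z)$. As an $A_K$-module, $Y_{K'}$ is a direct sum of copies of $Y$. In particular, $Y$ lies in $\X$ if and only if $Y_{K'}$ does.

\begin{lem}\label{lift}
Let $K$ be a function ring and $L\subseteq\kappa_\Omega$ a finitely generated separable extension of $\kappa_K$. Let $u_1,\dots,u_e\in\Omega$ lift a separating transcendence basis of $L/\kappa_K$. Then $K$ is extended by a function ring with residue field $L$ and additional coordinates $u_1,\dots,u_e$.
\end{lem}
\begin{proof}
Choose a primitive element of $L$ over $\kappa_K(\bar u_1,\dots,\bar u_e)$ and lift its minimal polynomial to a monic polynomial $g$ over $K(T_1,\dots,T_e)$. The ring $K'=K(T_1,\dots,T_e)[z]/(g)$ is local and finite \'etale over $K(T_1,\dots,T_e)$. Hensel's lemma gives a $K$-algebra homomorphism $K'\to\Omega$ with $T_a\mapsto u_a$ that identifies $\kappa_{K'}$ with $L$. It is flat by the argument above, hence injective.
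\end{proof}

The use of $q$-th powers in the next proof is familiar from Cohen's structure theory and from N\'eron-Popescu desingularisation \cite{Swan}. If $k$ is a field, the lemma is clear.

\begin{lem}\label{descend}
Every object of $\fin A_\Omega$ is isomorphic to $X_\Omega$ for a function ring $K$ and some $X\in\fin A_K$.
\end{lem}
\begin{proof}
It suffices to show that every finite subset $S\subseteq\Omega$ lies in a function ring. Indeed, the matrices describing the module then descend and define a module $X$, and the relations of $A$ hold on $X$ because $X\subseteq X_\Omega$.

Let $\kappa$ have characteristic $0$, and suppose that $S\subseteq K+\m^r\Omega$ for a function ring $K$. This holds for $r=0$ and $K=k$. Then $S\subseteq K+\sum_l\m^rw_l$ for finitely many $w_l\in\Omega$. By Lemma \ref{lift} there is $K'$ extending $K$ whose residue field contains the classes of the $w_l$, so $S\subseteq K'+\m^{r+1}\Omega$. The claim follows by induction.

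Let $\kappa$ have characteristic $p>0$. Since $p\in\m$, there is a power $q$ of $p$ such that $w^q$ depends only on the residue class of $w\in\Omega$. Let $B\subseteq\Omega$ lift a $p$-basis of $\kappa_\Omega$ over $\kappa$, see \cite[\S26]{Mat}. The $k$-subalgebra generated by $B$ and all $q$-th powers maps onto $\kappa_\Omega$. It equals $\Omega$, as $\m$ is nilpotent. Hence, $S\subseteq k[b_1,\dots,b_r,w_1^q,\dots,w_m^q]$ with distinct $b_l\in B$ and $w_l\in\Omega$. The field $L$ generated over $\kappa$ by the classes of all $b_l$ and $w_l$ is separable over $\kappa$. The classes of the $b_l$ are $p$-independent in $L/\kappa$, so they are part of a separating transcendence basis. By Lemma \ref{lift} there is a function ring with residue field $L$ that contains the $b_l$. By the choice of $q$ it also contains the $w_l^q$.
\end{proof}

A module may decompose when passing from $K$ to $\Omega$, and $\kappa_\Omega/\kappa_K$ need not be separable. We show that a decomposition can nevertheless be realised without giving up the coordinates of $K$.

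\begin{lem}\label{idem}
Let $K$ be a function ring and $Y\in\fin A_K$. If $Y_\Omega$ is decomposable, then so is $Y_{K'}$ for some function ring $K'$ extending $K$.
\end{lem}
\begin{proof}
Consider the finite dimensional $\kappa_K$-algebra $E=\End(Y)/\m\End(Y)$. Idempotents lift modulo nilpotent ideals. So by Lemma \ref{lift} it suffices to find a finitely generated separable extension $L\subseteq\kappa_\Omega$ of $\kappa_K$ such that $L\otimes_{\kappa_K}E$ has a non-trivial idempotent. By assumption there is such an idempotent $e$ over some finitely generated extension $L_0\subseteq\kappa_\Omega$, which may be inseparable.

The $\kappa_K$-scheme $W$ of idempotents of $E$ is smooth, again because idempotents lift. Let $G$ be the group scheme of units of $E$, which is open in an affine space. The morphism $G_{L_0}\to W_{L_0}$, $g\mapsto geg^{-1}$ has differential $y\mapsto[y,e]$ at $1$. This is surjective, since a tangent vector $x$ at $e$ satisfies $x=ex+xe$ and hence $x=[[x,e],e]$. So the morphism is smooth near $1$, and the composition $G_{L_0}\to W$ is flat near $1$. It therefore sends the generic point of $G_{L_0}$ to the generic point of a component of $W$.

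Let $L$ be the function field of this component. It is separable over $\kappa_K$, and the generic conjugate of $e$ is defined over $L$. Moreover, $L$ is contained in the function field of $G_{L_0}$. The latter is purely transcendental over $L_0$, so it embeds into $\kappa_\Omega$ over $L_0$ by Section \ref{ultra}.
\end{proof}

\section{Differential Operators}

Fix a function ring $K$ and one of its coordinates $t$. Let $K_0$ be the $k$-subalgebra generated by the other coordinates, and $I$ the kernel of the multiplication $K\otimes_{K_0}K\to K$. We use Grothendieck's description of differential operators \cite[\S16.8, \S16.11]{EGA}. As $K$ is a localisation of an \'etale algebra over the polynomial ring $K_0[t]$, there is a unique homomorphism of $K_0$-algebras
\[
\theta\colon K\longrightarrow K[[s]],\qquad b\mapsto\sum_{l\geq0}\theta_l(b)s^l
\]
with $\theta_0(b)=b$ and $\theta(t)=t+s$. The $\theta_l$ are the Hasse derivatives with respect to $t$. The map $a\otimes b\mapsto a\theta(b)$ induces isomorphisms $(K\otimes_{K_0}K)/I^N\cong K[s]/(s^N)$.

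Let $Y,Z\in\fin A_K$. The maps $f\colon Y\to Z$ that are linear over $A$ and $K_0$ form a module over $K\otimes_{K_0}K$ via $(a\otimes b)\cdot f=afb$. Let $\Diff(Y,Z)$ be the submodule of those $f$ that are annihilated by a power of $I$. Equivalently, all sufficiently long iterated commutators of $f$ with elements of $K$ vanish. We call such maps \emph{differential operators}. They are closed under composition, so they are the morphisms of an additive category with the same objects as $\fin A_K$. We write $Y\sim Z$ if $Y$ and $Z$ are isomorphic in this category. In that case they are isomorphic as $A$-modules. Direct summands and indecomposability continue to refer to $\fin A_K$.

By the above, $\Diff(Y,Z)$ is a $K[[s]]$-module. The element $s$ acts as the locally nilpotent operator $\delta(f)=ft-tf$, which satisfies $\delta(gf)=\delta(g)f+g\delta(f)$. For $b\in K$ we have
\begin{equation}\label{taylor}
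fb=\theta(b)\cdot f=\sum_{l\geq0}\theta_l(b)\,\delta^l(f).
\end{equation}
In particular, the kernel of $\delta$ on $\Diff(Y,Z)$ is $\Hom_{A_K}(Y,Z)$.

\begin{lem}\label{ideal}
The subgroup $\Div(Y,Z)=\delta^N\Diff(Y,Z)$ is independent of $N$ for large $N$. These subgroups form an ideal in the category of differential operators.
\end{lem}
\begin{proof}
Every element of $\Diff(Y,Z)$ is annihilated by a power of the maximal ideal of $K[[s]]$, and the socle lies in $\Hom_{A_K}(Y,Z)$, which has finite length. So $\Diff(Y,Z)$ is artinian, and the first claim follows. Note that $\Div(Y,Z)$ is the largest subgroup $H$ with $H\subseteq\delta H$.

Let $H\subseteq\Diff(Y,Z')$ be spanned by all $gf$ with $f\in\Div(Y,Z)$ and $g\in\Diff(Z,Z')$. Writing $f=\delta(f_1)$ with $f_1\in\Div(Y,Z)$ gives
\[
gf=\delta(gf_1)-\delta(g)f_1.
\]
Induction on the least $m$ with $\delta^m(g)=0$ shows $gf\in\delta H$. Hence, $H\subseteq\Div(Y,Z')$. Composition on the other side is treated in the same way.
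\end{proof}

We set $\sDiff(Y,Z)=\Diff(Y,Z)/\Div(Y,Z)$. A module $Z\in\fin A_K$ is \emph{constant} (along $t$) if $1_Z\in\Div(Z,Z)$, that is, if it is a zero object of the quotient category. Finite direct sums and direct summands of constant modules are constant.

\begin{exa}\label{trivial}
For $Z\in\fin A$ the module $K\otimes_kZ$ is constant. Indeed, the maps $D_l=\theta_l\otimes1_Z$ satisfy $D_lb=\sum_{r\leq l}\theta_r(b)D_{l-r}$. So they are differential operators, with $D_0=1$ and $\delta(D_l)=D_{l-1}$ for $l>0$.
\end{exa}

\begin{lem}\label{base}
Let $K'$ be a function ring extending $K$, with the same distinguished coordinate $t$, and let $Y,Z\in\fin A_K$. Then $Y\sim Z$ implies $Y_{K'}\sim Z_{K'}$. Moreover, $Y$ is constant if and only if $Y_{K'}$ is constant.
\end{lem}
\begin{proof}
Consider $P_N(Y)=(K\otimes_{K_0}Y)/I^N(K\otimes_{K_0}Y)=K[s]/(s^N)\otimes_{\theta}Y$, where $K$ acts on the left factor. The assignment $f\mapsto(a\otimes y\mapsto af(y))$, for $a\in K$ and $y\in Y$, identifies the operators annihilated by $I^N$ with $\Hom_{A_K}(P_N(Y),Z)$. Here $\delta$ corresponds to precomposition with $s$.

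The homomorphism $\theta$ for $K'$ extends the one for $K$, by the uniqueness of lifts along \'etale maps. Hence, $P_N(Y_{K'})=K'\otimes_KP_N(Y)$, and flat base change gives an isomorphism
\[
K'\otimes_K\Diff(Y,Z)\cong\Diff(Y_{K'},Z_{K'})
\]
that commutes with $\delta$. The image of $1\otimes f$ is the only differential operator that extends $f$, because $P_N(Y_{K'})$ is generated over $K'$ by the elements $1\otimes y$ with $y\in Y$. Thus, $f\mapsto1\otimes f$ respects composition, which proves the first claim. The isomorphism identifies $K'\otimes_K\Div(Y,Y)$ with $\Div(Y_{K'},Y_{K'})$, so the second claim follows by faithful flatness.
\end{proof}

An indecomposable module may well decompose in the category of differential operators. However, the following weaker property survives.

\begin{lem}\label{connected}
If $X\in\fin A_K$ is indecomposable, then the ring $\sDiff(X,X)$ has no central idempotents other than $0$ and $1$.
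\end{lem}
\begin{proof}
Let $f\in\Diff(X,X)$ represent a central element. This element commutes with multiplication by $t$, so $\delta(f)\in\Div(X,X)$. Choose $f_1\in\Div(X,X)$ with $\delta(f_1)=\delta(f)$. Then $f-f_1$ is $K$-linear. Thus, the centre of $\sDiff(X,X)$ is contained in the image of the local ring $\End_{A_K}(X)$.
\end{proof}

Next, we turn differential operators into extensions.

\begin{lem}\label{extension}
Let $U,V\in\fin A_K$ with $\sDiff(V,U)\neq0$. There is a non-split exact sequence $0\to U\to Y\to V\to0$ in $\fin A_K$ with $Y\sim U\oplus V$.
\end{lem}
\begin{proof}
By assumption there is $u\in\Diff(V,U)$ outside the image of $\delta$. For $b\in K$ put
\[
\eta(b)=\frac{\theta(b)-b}{s}\cdot u\in K[[s]]\cdot u.
\]
Then $\eta(K_0)=0$ and $\eta(t)=u$. The identity $\theta(bc)-bc=b(\theta(c)-c)+\theta(c)(\theta(b)-b)$ and \eqref{taylor} give $\eta(bc)=b\,\eta(c)+\eta(b)\,c$. Let $Y$ be the $A$-module $U\oplus V$, with $b\in K$ acting as
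\[
\begin{pmatrix}b&\eta(b)\\0&b\end{pmatrix}.
\]
This is an $A_K$-module and an extension of $V$ by $U$.

Let $\varphi\colon U\oplus V\to Y$ be the identity map. Then $b\varphi-\varphi b=\iota\,\eta(b)\,\pi$, where the projection $\pi\colon U\oplus V\to V$ and the inclusion $\iota\colon U\to Y$ are $K$-linear. So $I^N\cdot u=0$ implies $I^{N+1}\cdot\varphi=0$. The same argument applies to $\varphi^{-1}$, and hence $Y\sim U\oplus V$.

A splitting of the sequence has the form $v\mapsto(h(v),v)$, where $h$ is $A$-linear and $hb-bh=\eta(b)$ for all $b\in K$. Then $h$ is $K_0$-linear and $I\cdot h\subseteq K[[s]]\cdot u$. So $h$ is a differential operator with $\delta(h)=u$, which contradicts the choice of $u$.
\end{proof}

The quotient category does not see constant modules, so these have to be treated separately.

\begin{lem}\label{series}
Let $Z\in\fin A_K$ be constant. There are $D_l\in\Diff(Z,Z)$ with $D_0=1_Z$ and $\delta(D_l)=D_{l-1}$ for $l>0$. The invertible series $D=\sum_lD_ls^l\in\End_A(Z)[[s]]$ satisfies $Db=\theta(b)D$ for all $b\in K$.
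\end{lem}
\begin{proof}
The $D_l$ can be chosen successively in $\Div(Z,Z)$, on which $\delta$ is surjective. By \eqref{taylor} we have $D_lb=\sum_{r\leq l}\theta_r(b)D_{l-r}$, which is the stated identity.
\end{proof}

\begin{lem}\label{summand}
Let $X\in\fin A_K$ be indecomposable and not constant, and let $Y\sim X^i$. Then $Y$ has no non-zero constant direct summand.
\end{lem}
\begin{proof}
Suppose that $Z$ is an indecomposable constant direct summand of $Y$. Let $E=\End_{A_K}(Z)$, let $\mathfrak r$ be its radical, and choose $D$ as in Lemma \ref{series}. Applying $\theta$ to coefficients extends it to an automorphism of $K[[s]]$ that fixes $s$, and $DcD^{-1}=\theta(c)$ for $c\in K[[s]]$. Thus, conjugation by $D$ maps the image of $K[[s]]$ in $\End_A(Z)[[s]]$ onto itself. It therefore induces an automorphism of the centraliser of this image, which is $E[[s]]$. The largest nilpotent ideal of $E[[s]]$ is $\mathfrak r[[s]]$, as $(E/\mathfrak r)[[s]]$ is a domain. Hence, $D\mathfrak r\subseteq\mathfrak r[[s]]D$, and comparing coefficients gives
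\begin{equation}\label{stable}
D_l(\mathfrak rZ)\subseteq\mathfrak rZ\qquad\text{for all }l\geq0.
\end{equation}

Every $f\in\Diff(Z,X)$ is a finite sum $\sum_mf_mD_m$ with $f_m\in\Hom_{A_K}(Z,X)$. Indeed, if $\delta^{m+1}(f)=0$, then $f_m=\delta^m(f)$ is $K$-linear and $\delta^m(f-f_mD_m)=0$, so induction applies. Similarly, every $g\in\Diff(X,Z)$ is a finite sum $\sum_lD_lg_l$ with $g_l\in\Hom_{A_K}(X,Z)$.

Since $Y\sim X^i$, the identity $1_Z$ is a sum of compositions $gf$ of such operators. So it is a sum of terms $D_lg_lf_mD_m$. The indecomposable modules $X$ and $Z$ are not isomorphic, because only $Z$ is constant. Hence, $g_lf_m\in\mathfrak r$. Now \eqref{stable} yields $Z=\mathfrak rZ$, which is impossible as $\mathfrak r$ is nilpotent.
\end{proof}

Together, these lemmas allow us to replace a decomposable module by one with fewer endomorphisms.

\begin{prop}\label{step}
Let $X\in\fin A_K$ be indecomposable and not constant, and let $Y\sim X^i$ be decomposable. There is $Y'\in\fin A_K$ with
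\[
Y'\sim X^i,\qquad Y'\leq Y\qquad\text{and}\qquad\ell_K\End(Y')<\ell_K\End(Y).
\]
\end{prop}
\begin{proof}
Let $Y=U\oplus V$ with $U,V\neq0$. The ring $\sDiff(Y,Y)$ is isomorphic to a matrix ring over $\sDiff(X,X)$, so it has no non-trivial central idempotents by Lemma \ref{connected}. The rings $\sDiff(U,U)$ and $\sDiff(V,V)$ are non-zero by Lemma \ref{summand}. It follows that $\sDiff(U,V)$ and $\sDiff(V,U)$ do not both vanish. Now apply Lemma \ref{extension} and Lemma \ref{drop}.
\end{proof}

\section{Brauer-Thrall I and the Inductive Step}

Let $X_j$, $j\in\mathbb{N}$, be pairwise non-isomorphic indecomposable modules of length $n$ in $\X$. By Lemma \ref{los} their ultraproduct $X^*\in\fin A_\Omega$ is indecomposable and lies in $\X$. By Lemma \ref{descend} we may choose a function ring $K$, with coordinates $t_1,\dots,t_d$, and $X\in\fin A_K$ with $X_\Omega\cong X^*$. We first find a direction in which this family varies.

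\begin{lem}\label{direction}
There is a coordinate of $K$ along which $X$ is not constant.
\end{lem}
\begin{proof}
Suppose that there is none. Apply Lemma \ref{series} to each $t_a$, using a variable $s_a$, and multiply the resulting series. This gives $D\in\End_A(X)[[s_1,\dots,s_d]]$ with constant term $1$ and $Db=\Theta(b)D$ for $b\in K$. Here $\Theta\colon K\to K[[s_1,\dots,s_d]]$ is the $k$-algebra homomorphism with $\Theta(t_a)=t_a+s_a$ that is the identity modulo the variables.

Let $\mu\colon K\otimes_kK\to K$ be the multiplication and $P$ the localisation of $K\otimes_kK$ at $\mu^{-1}(\m K)$. This is a noetherian local ring, and $a\otimes b\mapsto a\Theta(b)$ identifies its completion $\hat P$ with $K[[s_1,\dots,s_d]]$. Let $X'$ and $X''$ be the $A_P$-modules obtained by localising $K\otimes_kX$ and $X\otimes_kK$. The series $D$ defines an $A_{\hat P}$-linear map
\[
\hat P\otimes_PX'=\hat P\otimes_\Theta X\longrightarrow X[[s_1,\dots,s_d]]=\hat P\otimes_PX'',\qquad c\otimes x\mapsto cD(x),
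\]
which is surjective modulo the maximal ideal. Since $A$ is finitely generated, $\Hom_{A_P}(X',X'')$ commutes with flat base change. Hence, some $A_P$-linear map $X'\to X''$ agrees with the above one modulo the maximal ideal. It is surjective by Nakayama's lemma.

Choose a finitely generated $k$-subalgebra $B\subseteq K$ of which $K$ is a localisation, and an $A_B$-module $M$, finitely generated over $B$, with $K\otimes_BM\cong X$. Clearing denominators, we find $g\in B\otimes_kB$ with $\mu(g)$ invertible in $K$ and a surjection
\begin{equation}\label{surj}
(B\otimes_kM)[g^{-1}]\longrightarrow(M\otimes_kB)[g^{-1}]
\end{equation}
that is linear over $A$ and $B\otimes_kB$. As $B$ is finitely presented, the inclusion $B\subseteq\Omega$ is induced by $k$-algebra homomorphisms $\beta_j\colon B\to k$, defined for almost all $j$. The ultraproduct of the modules $k\otimes_{\beta_j}M$ is $\Omega\otimes_BM\cong X^*$. So $k\otimes_{\beta_j}M\cong X_j$ for almost all $j$.

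Fix such a $j$ for which $\beta_j(\mu(g))$ is invertible, and put $h=(\beta_j\otimes1)(g)\in B$. Since $\beta_j(h)=\beta_j(\mu(g))$, the element $h$ is not nilpotent, so it is invertible in $\Omega$. Thus, $\beta_{j'}(h)=(\beta_j\otimes\beta_{j'})(g)$ is invertible for almost all $j'$. Specialising \eqref{surj} along $\beta_j\otimes\beta_{j'}$ gives a surjection $X_{j'}\to X_j$ for almost all $j'$. These modules have the same length, so they are isomorphic. This is a contradiction.
\end{proof}

\begin{prop}\label{key}
For every $i>0$ there is an indecomposable module $Y^*\in\fin A_\Omega$ such that $Y^*$ lies in $\X$, $Y^*\leq(X^*)^i$, and $Y^*\not\cong\Omega\otimes_kZ$ for all $Z\in\fin A$.
\end{prop}
\begin{proof}
Fix a coordinate $t$ along which $X$ is not constant. Consider all pairs $(K',Y)$, where $K'$ is a function ring extending $K$ and $Y\in\fin A_{K'}$ satisfies
\[
Y\sim X_{K'}^i\qquad\text{and}\qquad Y\leq X_{K'}^i.
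\]
One such pair is $(K,X^i)$. Choose a pair for which $\ell_{K'}\End(Y)$ is minimal, and put $Y^*=Y_\Omega$.

Suppose that $Y^*$ is decomposable. By Lemma \ref{idem}, so is $Y_{K''}$ for some $K''$ extending $K'$. By Lemma \ref{base}, $(K'',Y_{K''})$ is again one of our pairs, and the length of the endomorphism ring has not changed. The module $X_{K''}$ is indecomposable because $X^*$ is, and it is not constant by Lemma \ref{base}. Now Proposition \ref{step} contradicts minimality. Thus, $Y^*$ is indecomposable.

We have $Y^*\leq(X^*)^i$ by exactness of base change. Since $X^*$ lies in $\X$, so does $X_{K'}$. As $Y$ and $X_{K'}^i$ are isomorphic $A$-modules, $Y$ lies in $\X$, and hence so does $Y^*$.

Finally, suppose that $Y^*\cong\Omega\otimes_kZ$. Restricting to $A_{K'}$ shows that $Y$ is a direct summand of a direct sum of copies of $K'\otimes_kZ$. Finitely many copies suffice, as $Y$ is finitely generated. So $Y$ is constant by Example \ref{trivial}, which contradicts Lemma \ref{summand}.
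\end{proof}

We now drop the assumptions on $k$ made in Section \ref{ultra} and prove Theorem A in a more precise form.

\begin{thm}\label{main}
Let $k$ be a commutative artinian ring, $A$ a finitely generated $k$-algebra and $\X\subseteq\Mod A$ a constructible subcategory. Let $\mathcal S$ be an infinite set of pairwise non-isomorphic indecomposable modules of length $n$ in $\X$. For every $i>0$ there are infinitely many non-isomorphic indecomposable modules $Y\in\X$ of length $in$, each of which satisfies $Y\leq X^i$ for some $X\in\mathcal S$.
\end{thm}
\begin{proof}
The ring $k$ is a finite product of local rings, and every indecomposable module lives over one factor. Shrinking $\mathcal S$ and using Section \ref{constr}, we may assume that $k$ is local. Its residue field is infinite. Otherwise $k$ is finite, and there are only finitely many $A$-modules of length $n$.

Choose distinct $X_j\in\mathcal S$ for $j\in\mathbb{N}$ and let $Y^*$ be as in Proposition \ref{key}. By Lemma \ref{los} it is the ultraproduct of modules $Y_j\in\fin A$. For almost all $j$ the module $Y_j$ is indecomposable, lies in $\X$ and satisfies $Y_j\leq X_j^i$, so it has length $in$. If these $Y_j$ fell into finitely many isomorphism classes, then almost all of them would be isomorphic to one module $Z$. This would give $Y^*\cong\Omega\otimes_kZ$, which is excluded.
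\end{proof}

\begin{coro}\label{consequences}
Let $k$, $A$ and $\X$ be as in Theorem \ref{main}.
\begin{itemize}
\item[\rm(1)] If $\X$ contains infinitely many indecomposable modules of finite length, then their lengths are unbounded.
\item[\rm(2)] If infinitely many indecomposable modules in $\X$ have the class $\alpha$ in the Grothendieck group of $\fin A$, then the same is true of $i\alpha$ for all $i>0$.
\item[\rm(3)] Fix $n,i>0$. For all but finitely many indecomposable $X\in\X$ of length $n$ there is an indecomposable $Y\in\X$ with $Y\leq X^i$.
\end{itemize}
\end{coro}
\begin{proof}
If the lengths in (1) were bounded, then one of them would occur infinitely often, and the theorem gives a contradiction. For (2) let $\mathcal S$ consist of the given modules. For (3), if there were infinitely many exceptions, we could take them as $\mathcal S$.
\end{proof}

Over a finite field there are only finitely many modules in each dimension. In this case infinite families are detected by the \emph{endolength}, the length of a module over its endomorphism ring.

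\begin{coro}\label{finite}
Let $k$ be a finite field. If $\X$ contains infinitely many finite dimensional indecomposable modules of endolength $n$, then it contains infinitely many of endolength $in$ for every $i>0$.
\end{coro}
\begin{proof}
For indecomposable $X\in\fin A$ the residue division ring of $\End(X)$ is a finite field $k'$. So $\bar k\otimes_kX$ is a direct sum of $[k':k]$ Galois conjugate indecomposable modules. Their dimension is $\dim X/[k':k]$, the endolength of $X$. Every indecomposable $\bar X\in\fin A_{\bar k}$ arises in this way, because it is defined over a finite separable extension of $k$. As an $A$-module, $\bar X$ is then a direct sum of copies of $X$. Thus, $\bar X$ determines $X$, and $\bar X$ lies in $\X$ if and only if $X$ does. Now apply Theorem \ref{main} to the $A_{\bar k}$-modules that lie in $\X$.
\end{proof}

The idea of changing only the action of the scalars also works in an arithmetic direction. For $k=\mathbb{Z}$ the following concerns finite modules over finitely generated rings.

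\begin{prop}\label{dedekind}
Theorem A remains true if $k$ is a Dedekind domain of characteristic $0$.
\end{prop}
\begin{proof}
An indecomposable module of length $n$ is annihilated by $\m^n$ for a maximal ideal $\m\subseteq k$. If one $\m$ occurs for infinitely many of the given modules, apply Theorem \ref{main} over $k/\m^n$. Otherwise there are indecomposable $X_j\in\X$ of length $n$ belonging to distinct maximal ideals $\m_j$. Let $\Omega_N$ be the ultraproduct of the rings $k/\m_j^N$. These rings have length $N$, so Lemma \ref{los} holds for them and $\Omega_N$ with the same proof.

The local artinian ring $\Omega_{in}$ has a principal maximal ideal and contains the field of fractions of $k$. In characteristic $0$ this field is contained in a coefficient field $L$ \cite[\S28]{Mat}. So $\Omega_{in}\cong L[\pi]/(\pi^{in})$ and $\Omega_n\cong L[\pi]/(\pi^n)$ as $k$-algebras. It follows that there is an isomorphism of $k$-algebras $\Omega_{in}\cong\Omega_n[u]/(u^i-\pi)$.

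Use it to form $Y^*=\Omega_{in}\otimes_{\Omega_n}X^*$, where $X^*$ is the ultraproduct of the $X_j$. This module has length $in$. It lies in $\X$, being isomorphic to $(X^*)^i$ over $A$. Its endomorphism ring $\End(X^*)[u]/(u^i-\pi)$ is local, as $u$ is central and nilpotent. Hence, $Y^*$ is an ultraproduct of modules $Y_j$, almost all of which are indecomposable of length $in$ and lie in $\X$. They are pairwise non-isomorphic, because $Y_j$ is annihilated by a power of $\m_j$.
\end{proof}

\section{Brauer-Thrall II}

In this section $k$ is an infinite field. We first show that nothing beyond Theorem A can be said about the function $c_\X$ in general, even for $\X=\Mod A$.

\begin{thm}\label{converse}
For a function $c\colon\{1,2,\dots\}\to\{0,1,2,\dots,\infty\}$ the following are equivalent.
\begin{itemize}
\item[\rm(1)] We have $c=c_{\Mod A}$ for a finitely generated $k$-algebra $A$.
\item[\rm(2)] We have $c=c_\X$ for a constructible subcategory $\X$ over a finitely generated $k$-algebra.
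\item[\rm(3)] If $c(n)=\infty$, then $c(in)=\infty$ for all $i>0$.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{main}. Assume (3). If $c(n)=\infty$, put $C_n=k[z]$. Otherwise let $C_n\cong k^{c(n)}$ be the quotient of $k[z]$ by a product of $c(n)$ distinct monic linear factors. Let $w_1w_2\dots$ be a sequence of zeros and ones in which no block occurs three times in a row, such as the Thue-Morse sequence \cite[Chapter 2]{Lothaire}. Define $x,y,h\in\prod_nM_n(C_n)$ on the standard basis $v_1,\dots,v_n$ of $C_n^n$ by
\[
xv_l=v_{l-1},\qquad yv_l=v_{l+1},\qquad hv_l=w_lv_l,
\]
where $v_0=v_{n+1}=0$. Let $A$ be the subalgebra generated by $x,y,h$ and the scalar $z$. The element $e=1-yx$ is the projection onto $v_1$ in each factor, and $e(x^{n-1}y^{n-1}-x^ny^n)$ is this projection in the $n$-th factor and zero elsewhere. Therefore $A$ contains the ideal $J=\bigoplus_nM_n(C_n)$.

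We claim that $A/J$ has no non-zero finite dimensional module $M$. The idempotents $e_r=y^rex^r$, $r\geq0$, are orthogonal, so one of them annihilates $M$. Since $x^re_ry^r-e\in J$, we get $eM=0$. Thus, $x$ and $y$ are mutually inverse on $M$. The elements $h_r=x^rhy^r$, $r\geq0$, are commuting idempotents. Their common eigenvectors in $M$ define a finite non-empty set of sequences of eigenvalues $(\varepsilon_r)_{r\geq0}$. This set is stable under the shift, because $h_ry=yh_{r+1}$ on $M$. So it contains a periodic sequence $(\varepsilon_r)$, say of period $m$. On a corresponding eigenvector the element
\[
x^{3m}y^{3m}\prod_{r=0}^{3m-1}(h_r+\varepsilon_r-1)
\]
acts as $\pm1$. However, this element is zero in $A$, since $\varepsilon_0\dots\varepsilon_{3m-1}$ does not occur as a block in $w_1w_2\dots$. This proves the claim.

Hence, on a finite dimensional indecomposable $A$-module the identity of some $M_n(C_n)$ acts non-trivially. This is a central idempotent of $A$, so the module is an $M_n(C_n)$-module. If $c(n)<\infty$, then $M_n(C_n)$ has exactly $c(n)$ indecomposable modules, all of dimension $n$. If $c(n)=\infty$, then it has infinitely many of dimension $n$, and the dimensions of all its modules are multiples of $n$. By (3) we conclude that $c_{\Mod A}=c$.
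\end{proof}

To apply Theorem A one needs a first infinite family. The following lemma produces it from a large module, with no separability assumption.

\begin{lem}\label{large}
Let $L/k$ be a field extension and let $0\neq G\in\fin A_L$ lie in $\X$. Suppose that the $A$-module $G$ has no non-zero finite dimensional direct summand. Then $c_\X(n)=\infty$ for some $n$.
\end{lem}
\begin{proof}
The module $G$ is defined over a finitely generated subextension, and it is a direct sum of copies of the module from which it is induced. So we may assume that $L/k$ is finitely generated. Then $G\in\fin A_K$ for a finitely generated purely transcendental extension $K/k$. We embed $K$ into $\Omega$, see Section \ref{ultra}. By Lemma \ref{los} the module $G_\Omega$ is an ultraproduct of modules $X_j\in\X$ of one finite dimension.

If the $X_j$ fall into finitely many isomorphism classes, then $G_\Omega\cong\Omega\otimes_kZ$ for some $Z\in\fin A$. So the $A$-module $G$ is a direct summand of a direct sum of finite dimensional modules. By Azumaya's theorem it has a non-zero finite dimensional direct summand, contrary to the assumption. Thus, there are infinitely many isomorphism classes among the $X_j$, and hence among their indecomposable direct summands.
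\end{proof}

We recall three facts on the Ziegler spectrum $\Zg\Lambda$ of a finite dimensional algebra $\Lambda$. A module is \emph{generic} if it is indecomposable, infinite dimensional and of finite endolength. The Krull-Gabriel dimension enters only through (2) and (3).
\begin{itemize}
\item[(1)] The space $\Zg\Lambda$ is compact \cite{Ziegler}, and the finite dimensional indecomposable modules are open points. The assignment $\mathcal Y\mapsto\mathcal Y\cap\Zg\Lambda$ is an order isomorphism from definable subcategories of $\Mod\Lambda$ to closed sets, see \cite[Section 1]{Sch}.
\item[(2)] If $\Lambda$ has Krull-Gabriel dimension, then every non-empty closed subset of $\Zg\Lambda$ contains a module of finite endolength, see \cite{Krause} and the proof of \cite[Lemma 4.4]{Sch}.
\item[(3)] If in addition the ground field $F$ is algebraically closed, then $\Lambda$ is tame \cite[Proposition 8.15]{Krause}. So every generic module is the restriction of a module in $\fin\Lambda_{F(x)}$ \cite{CB}.
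\end{itemize}

\begin{thm}\label{kg}
Let $k$ be an infinite field and $A$ a finite dimensional $k$-algebra such that $A_{\bar k}$ has Krull-Gabriel dimension. If a constructible subcategory $\X\subseteq\Mod A$ contains infinitely many finite dimensional indecomposable modules, then there is $n>0$ with $c_\X(in)=\infty$ for all $i>0$.
\end{thm}
\begin{proof}
The set $\X\cap\Zg A$ is infinite and compact. By (1), its infinite dimensional points form a non-empty closed set. The corresponding definable subcategory $\mathcal Y\subseteq\X$ is non-zero and contains no non-zero finite dimensional module.

Let $\bar{\mathcal Y}$ be the definable subcategory of all $A_{\bar k}$-modules whose restriction is in $\mathcal Y$. It is non-zero, as it contains $\bar k\otimes_kY$ for $Y\in\mathcal Y$. A finite dimensional $A_{\bar k}$-module is defined over a finite extension of $k$, so it restricts to a direct sum of finite dimensional $A$-modules. Hence, $\bar{\mathcal Y}$ contains no non-zero finite dimensional module either. By (2) it contains a generic module $G$, and by (3) we may regard $G$ as an object of $\fin A_{\bar k(x)}$. Since the $A$-module $G$ is in $\mathcal Y$, Lemma \ref{large} applies and gives $c_\X(n)=\infty$ for some $n$. Theorem \ref{main} completes the proof.
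\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} R. Bautista, E. P\'erez and L. Salmer\'on, \emph{A representation embedding for algebras of infinite type}, Theorem 1.4, as quoted in \cite[Section 1.4]{Enomoto}.

\bibitem{Bongartz} K. Bongartz, \emph{Representation embeddings and the second Brauer-Thrall conjecture}, arXiv:1611.02017.

\bibitem{CB} W. Crawley-Boevey, \emph{Tame algebras and generic modules}, Proc. London Math. Soc. (3) 63 (1991), 241--265.

\bibitem{Enomoto} H. Enomoto, \emph{Representation embeddings and the third Brauer--Thrall conjecture}, arXiv:2611.06325.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem{Jans} J. P. Jans, \emph{On the indecomposable representations of algebras}, Ann. of Math. (2) 66 (1957), 418--429.

\bibitem{JL} C. U. Jensen and H. Lenzing, \emph{Model theoretic algebra}, Gordon and Breach, 1989.

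\bibitem{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980), 57--92.

\bibitem{Krause} H. Krause, \emph{The spectrum of a module category}, Mem. Amer. Math. Soc. 149 (2001), no. 707.

\bibitem{Krebs} M. Krebs, \emph{Auslander-Reiten theory in functorially finite resolving subcategories}, arXiv:1501.01328.

\bibitem{Lothaire} M. Lothaire, \emph{Combinatorics on words}, Addison-Wesley, 1983.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Roiter} A. V. Roiter, \emph{Unbounded dimensionality of indecomposable representations of an algebra with an infinite number of indecomposable representations}, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968), 1275--1282.

\bibitem{Sch} K. Schlegel, \emph{Constructible subcategories and unbounded representation type}, with an appendix by A. Fernandez Herrero, arXiv:2507.22192.

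\bibitem{Smalo} S. O. Smal\o, \emph{The inductive step of the second Brauer-Thrall conjecture}, Canad. J. Math. 32 (1980), 342--349.

\bibitem{Swan} R. G. Swan, \emph{N\'eron-Popescu desingularization}, in: Algebra and geometry (Taipei, 1995), International Press, 1998, 135--192.

\bibitem{Ziegler} M. Ziegler, \emph{Model theory of modules}, Ann. Pure Appl. Logic 26 (1984), 149--213.

\end{thebibliography}

\end{document}
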